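\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Critical long-range percolation\\ in half-spaces and smooth sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give sharp estimates of the two-point function and of the volume and radius of clusters for critical long-range percolation restricted to a half-space or a $C^{1,1}$ set. They hold for all decay exponents $\alpha\in(0,2)$ and dimensions $d>3\alpha$, with no perturbative assumption.
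\end{abstract}

\section{Introduction and preliminaries}

\subsection{Motivation}

Near a boundary, a critical lattice model has exponents different from those in the bulk. We shall find them for long-range percolation on $\Z^d$, in which distinct points $x,y$ are joined, independently of other pairs, with probability $1-\exp(-\beta\|x-y\|^{-d-\alpha})$. Here $\|\cdot\|$ is an arbitrary norm, $\beta=\beta_c$ is critical, and
\begin{equation}\label{range}
0<\alpha<2,\qquad d>3\alpha .
\end{equation}
This is the long-range regime above the upper critical dimension. Our main object is the probability $\tau_D(x,y)$ that $x$ and $y$ are connected by a path with all its vertices in $D\subset\R^d$.

For percolation of \emph{finite} range in high dimensions the half-space problem has been solved in several stages. In 2020 Chatterjee and Hanson \cite{CH} showed that the two-point function decays like $|x-y|^{1-d}$ from the boundary to the bulk and like $|x-y|^{-d}$ along the boundary. They also found the one-arm and volume exponents $3$ and $3/4$. Further bounds appeared in 2023 in \cite{CHS,HMS}. In 2025 Panis and Schapira \cite{PS} gave a two-sided estimate for all pairs of points, answering a question of Hutchcroft, Michta and Slade \cite{HMS}.

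The long-range model is well understood in the whole space. For sufficiently spread-out kernels, the lace expansion gave mean-field exponents in 2008 \cite{HHS}, and the decay $|x-y|^{\alpha-d}$ of the two-point function \cite{CS} and the one-arm exponent \cite{Hul} in 2015. In 2024 Hutchcroft \cite{H24} estimated the two-point function for $\alpha<1$ without a small parameter, and in 2025 he developed a non-perturbative theory that covers the range \eqref{range} \cite{H25}. These results do not give the decay at a boundary, and the finite-range arguments rely on paths leaving a set through its boundary. We know of no earlier determination of a boundary exponent for critical long-range percolation, even for spread-out kernels.

Our approach comes from the work of Bogdan, Grzywny and Ryznar \cite{BGR} on Dirichlet heat kernels of jump processes. They factorize the heat kernel into the free kernel and two boundary factors by isolating one long jump \cite[Lemma~1.10]{BGR}. They then estimate the factors on tangent balls, using barriers built from the renewal function $V$ \cite{BGR2}, so that no boundary Harnack principle is needed. For percolation we isolate one long edge, the mean cluster size takes the place of the mean exit time, and
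\[
V(t)=t^{\alpha/2}.
\]
The obstacle is that percolation has no exact counterpart of the Ikeda--Watanabe formula. Boundary exponents are sensitive to this: a fixed relative loss on every dyadic scale would change them. We show that at distance $s$ from the boundary one may decompose at the first edge of scale larger than $s^{1-\eta}$, and that the loss accumulated on the scale $s$ is then a negative power of $s$. A small perturbation of $V$ absorbs it.

We now state the results. Let $\delta_D(x)=\dist(x,D^c)$, let $K_D(x)$ be the cluster of $x$ in $D$, and put
\[
\phi_D(x,t)=\frac{V(1+\delta_D(x))}{V(t)}\wedge1 .
\]
Assume \eqref{range}, and let $D$ be an open set which is $C^{1,1}$ at scale $R\in[1,\infty]$. Half-spaces have $R=\infty$. For distinct $x,y\in D\cap\Z^d$ with $|x-y|\le\Lambda R$,
\begin{equation}\label{main}
\tau_D(x,y)\approx\phi_D(x,|x-y|)\,\phi_D(y,|x-y|)\,|x-y|^{\alpha-d}.
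\end{equation}
This is proved in Theorems~\ref{upper} and~\ref{lower}. For $1\le n\le cR^{2\alpha}$ and $1\le L\le cR$,
\begin{align}
\p(|K_D(x)|\ge n)&\approx n^{-1/2}\,\phi_D\big(x,n^{1/(2\alpha)}\big),\label{vol}\\
\p\big(K_D(x)\not\subset B(x,L)\big)&\approx L^{-\alpha/2}\,\phi_D\big(x,\sqrt L\big),\label{arm}
\end{align}
see Theorems~\ref{volume} and~\ref{radius}. The constants do not depend on $D$ or $R$. At the boundary of a half-space the four exponents considered in \cite{CH} thus become
\[
d-\alpha/2,\qquad d,\qquad 3\alpha/4,\qquad 3/4 .
\]

We do not treat $d\le3\alpha$, where the losses above are no longer summable, nor $\alpha\ge2$. Exact asymptotics in \eqref{main} are also left open.

Section~\ref{sec:free} contains the long-edge decomposition and the whole-space estimates, and Section~\ref{sec:dir} the barriers. The two halves of \eqref{main} are proved in Sections~\ref{sec:up} and~\ref{sec:low}. Section~\ref{sec:clusters} deals with \eqref{vol} and \eqref{arm}, and Section~\ref{sec:ex} gives examples.

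\subsection{Estimates for the free model}\label{sec:free}

We assume \eqref{range} throughout. The Euclidean norm is $|\cdot|$, and $B(x,r)$ is the open Euclidean ball. Positive constants $c,C$ may change from line to line. They depend only on $d$, $\alpha$, $\|\cdot\|$, and on $\Lambda$ where it appears. We write $f\approx g$ if $cg\le f\le Cg$. Sums run over $\Z^d$. For an even function $q\ge0$ on $\Z^d$ we put $|q|=\sum_zq(z)$ and $qf(x)=\sum_zq(z)f(x+z)$.

Let $\nu(z)=\beta\|z\|^{-d-\alpha}$. We realize the model as a multigraph $\omega$ in which each pair $\{u,v\}$ carries a Poisson number of parallel edges, with mean $\nu(u-v)$. The cluster $K_D(x)$ is empty if $x\notin D$, and
\[
\tau_D(x,y)=\p(y\in K_D(x)),\qquad\chi_D(x)=\E|K_D(x)|=\sum_y\tau_D(x,y).
\]
In the whole space we write $K(x)$, $\tau(y-x)$ and $\chi$.

We use the Mecke formula \cite{LP} and the Harris and BK inequalities \cite{G}. The two inequalities pass to Poisson multigraphs when each Poisson family is approximated by many parallel Bernoulli edges. We recall that $0<\beta_c<\infty$ (see \cite{NS} for $d=1$), that $\chi<\infty$ for $\beta<\beta_c$ \cite{AB}, and that $\chi=\infty$ for $\beta=\beta_c$ \cite{AN}. In a model of finite range with $\chi<\infty$, the two-point function decays exponentially \cite{AN}.

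The following lemma is our substitute for the Ikeda--Watanabe formula. Its first inequality is of Simon--Lieb type. The error term in the second is the triangle diagram of Aizenman and Newman \cite{AN}; see \cite{DP} for reversed Simon--Lieb inequalities in finite range.

\begin{lem}\label{edge}
Let $\omega'$ and $\omega''$ be independent translation invariant Poisson multigraphs, and let $\mu(u-v)$ be the intensity of $\omega''$, with arbitrary $\mu(0)\ge0$. In this lemma $\tau',\chi'$ refer to $\omega'$, and $\tau,\chi$ refer to $\omega'\cup\omega''$. Put $\Pi=\tau'*\big(\tau\cdot(\tau'*\mu*\tau)\big)$. Then
\begin{equation}\label{two}
\tau_D(x,y)\le\tau'_D(x,y)+\sum_{u,v}\tau'_D(x,u)\mu(u-v)\tau_D(v,y)\le\tau_D(x,y)+\sum_b\Pi(b-x)\tau_D(b,y).
\end{equation}
If $\chi<\infty$, then
\begin{equation}\label{inv}
|\mu|-\|\mu\|_\infty\chi^3\le\frac1{\chi'}-\frac1\chi\le|\mu| .
\end{equation}
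\end{lem}

\begin{proof}
By monotone convergence we may assume in \eqref{two} that $D$ is finite. All connections below are in $D$. If $x$ and $y$ are connected, but not in $\omega'$, we cut a self-avoiding path between them at its first edge from $\omega''$. The Mecke formula and the BK inequality give the first bound.

Call an oriented edge $(u,v)$ of $\omega''$ \emph{good} if, after its removal, $x$ is connected to $u$ in $\omega'$, $v$ is connected to $y$, and $x$ is not connected to $y$. If a good edge exists, then $x$ and $y$ are connected, but not in $\omega'$, and every connection uses all the good edges. Take a self-avoiding path from $x$ to $y$, and replace the part before its last good edge by a path in $\omega'$. The new connection has only one good edge, so there is only one. By the Mecke formula and conditioning on $K=K_D(x)$,
\[
\tau_D(x,y)-\tau'_D(x,y)\ge\sum_{u,v}\mu(u-v)\,\E\big[\tau_{D\setminus K}(v,y);\ x\leftrightarrow u\text{ in }\omega'\big].
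\]
The terms with $u=v$ vanish. By the BK inequality,
\begin{gather*}
\tau_{D\setminus K}(v,y)\ge\tau_D(v,y)-\sum_{b\in K}\tau_D(v,b)\tau_D(b,y),\\
\p(x\leftrightarrow u\text{ in }\omega',\ b\in K)\le\sum_a\tau'(a-x)\tau'(u-a)\tau(b-a).
\end{gather*}
This proves the second bound. For \eqref{inv} we sum \eqref{two} over $y$ with $D=\R^d$, divide by $\chi\chi'$, and use $|\Pi|\le\chi'\|\mu\|_\infty\chi^3$.
\end{proof}

We adopt the cut-off of Hutchcroft \cite{H25}. For $\rho\ge1$ let
\[
\nu_\rho(z)=\beta(\|z\|\vee\rho)^{-d-\alpha},\quad z\in\R^d,\qquad h(\rho)=\sum_z\nu_\rho(z)\approx\rho^{-\alpha}.
\]
Let $\omega_\rho\subset\omega$ be Poisson multigraphs with intensities $\nu-\nu_\rho$, coupled so that they increase to $\omega$ with independent increments. The edges of $\omega_\rho$ have norm less than $\rho$, and $\omega\setminus\omega_\rho$ has intensity $\nu_\rho$. We write $K_\rho$, $\tau_\rho$, $\tau_{\rho,D}$ and $\chi_\rho$ for the objects associated with $\omega_\rho$.

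The next two lemmas belong to the whole-space theory of \cite{H24,H25} and are not claimed as new. We prove them because we need this quantitative form.

\begin{lem}\label{chi}
For $\beta=\beta_c$ and $\rho\ge1$ we have $\chi_\rho\approx\rho^\alpha$ and
\begin{equation}\label{mass}
0\le h(\rho)-1/\chi_\rho\le C\rho^{2\alpha-d}.
\end{equation}
\end{lem}

\begin{proof}
First let $\beta_c/2\le\beta<\beta_c$. The function $\mu=\nu_\rho-\nu_{2\rho}$ satisfies $|\mu|\ge c_1\rho^{-\alpha}$ and $\|\mu\|_\infty\le C\rho^{-d-\alpha}$. Put $A=2/c_1$. If $\chi_{2\rho}\le A(2\rho)^\alpha$, then by \eqref{inv},
\[
1/\chi_\rho\ge c_1\rho^{-\alpha}-CA^3\rho^{2\alpha-d}\ge\rho^{-\alpha}/A,\qquad\rho\ge\rho_0,
\]
where $\rho_0$ does not depend on $\beta$. Here we used $d>3\alpha$. Since $\chi<\infty$, the bound $\chi_\rho\le A\rho^\alpha$ holds for all large $\rho$. By downward induction it holds for all $\rho\ge\rho_0$. It persists at $\beta_c$ by monotone convergence, and so $\chi_\rho\le C\rho^\alpha$ for $\rho\ge1$.

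Now let $\beta=\beta_c$. By \eqref{inv},
\[
0\le h(\rho)-h(2\rho)-(1/\chi_\rho-1/\chi_{2\rho})\le C\rho^{2\alpha-d}.
\]
We sum this over the scales $2^k\rho$, $k\ge0$. Since $\chi_{2^k\rho}\uparrow\infty$, we get \eqref{mass}. In particular $\chi_\rho\ge1/h(\rho)$.
\end{proof}

From now on $\beta=\beta_c$.

\begin{lem}\label{loc}
For $\rho\ge1$ and $x\in\Z^d$,
\begin{align}
\sum_z\tau_\rho(z)e^{c|z|/\rho}&\le C\rho^\alpha,\label{exp}\\
\tau(x)&\le C(1+|x|)^{\alpha-d}.\label{free}
\end{align}
\end{lem}

\begin{proof}
For even $q\ge0$ write $\hat q(\xi)=\sum_zq(z)e^{\xi\cdot z}=\sum_zq(z)\cosh(\xi\cdot z)$. We shall choose $N\ge2$, $\rho_1\ge1$ and $c_0\in(0,1)$ so that for $\rho=N^k\rho_1$, $k\ge0$,
\begin{equation}\label{ind}
\hat\tau_\rho(\xi)\le2/h(\rho),\qquad|\xi|\le c_0/\rho .
\end{equation}
Assume \eqref{ind} for some $\rho$, and let $|\xi|\le c_0/(N\rho)$. Since $\cosh t-1\le N^{-2}(\cosh Nt-1)$, Lemma~\ref{chi} gives
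\[
1/\hat\tau_\rho(\xi)\ge h(\rho)\big(1-C\rho^{3\alpha-d}-2N^{-2}\big).
\]
For $\mu=\nu_\rho-\nu_{N\rho}$ we have $\hat\mu(\xi)\le h(\rho)-h(N\rho)+Cc_0^2(N\rho)^{-\alpha}$. Cutting a path at all its edges from $\omega_{N\rho}\setminus\omega_\rho$ shows that $\tau_{N\rho}\le\sum_{n\ge0}\tau_\rho*(\mu*\tau_\rho)^{*n}$. Hence
\[
\frac1{\hat\tau_{N\rho}(\xi)}\ge\frac1{\hat\tau_\rho(\xi)}-\hat\mu(\xi)\ge h(N\rho)\Big[1-C\big(N^{\alpha-2}+N^\alpha\rho^{3\alpha-d}+c_0^2\big)\Big],
\]
provided the right side is positive. As $\alpha<2$, the bracket exceeds $1/2$ if we choose in turn $N$ large, $\rho_1$ large and $c_0$ small. We may also assume that $\chi_{\rho_1}\le3/(2h(\rho_1))$. Since $\tau_{\rho_1}$ decays exponentially, \eqref{ind} holds for $k=0$ after we decrease $c_0$. This proves \eqref{ind}. Taking $\xi$ along the coordinate axes and using monotonicity in $\rho$, we obtain \eqref{exp}.

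By \eqref{two} and \eqref{exp},
\[
\tau_{2\rho}(x)-\tau_\rho(x)\le\tau_\rho*(\nu_\rho-\nu_{2\rho})*\tau_{2\rho}(x)\le C\rho^{\alpha-d}e^{-c|x|/\rho}.
\]
Summing over $\rho=2^k$, $k\ge0$, and using $\tau_1(x)\le Ce^{-c|x|}$, we get \eqref{free}.
\end{proof}

The kernel of one long edge is
\[
Q_\rho=\tau_\rho*\nu_\rho .
\]
The ratio of $\rho+|z-w|$ and $\rho+|z|$, taken in either order, is at most $1+|w|/\rho$. By \eqref{exp}, half of the mass of $\tau_\rho$ lies in $B(0,C\rho)$. These facts and \eqref{exp} give
\begin{equation}\label{Q}
Q_\rho(z)\approx\rho^\alpha(\rho+|z|)^{-d-\alpha},\qquad|Q_\rho|\le C,\qquad\tau_\rho*Q_\rho\le C\rho^\alpha Q_\rho .
\end{equation}

\subsection{Dirichlet condition}\label{sec:dir}

As in \cite{BGR}, an open set $D$ has the \emph{outer} (\emph{inner}) \emph{ball condition} at scale $R$ if each point of $\partial D$ lies on the boundary of a ball of radius $R$ contained in $D^c$ (in $D$). If both conditions hold, $D$ is $C^{1,1}$ at scale $R$. Scale $\infty$ means every finite scale. If $D$ is $C^{1,1}$ at scale $R$, $x\in D$, and $r\le R$ is finite, then there is a ball $B$ of radius $r$ such that
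\begin{equation}\label{inner}
x\in B\subset D,\qquad\delta_B(x)=\delta_D(x)\wedge r .
\end{equation}
We take $B(x,r)$ if $\delta_D(x)\ge r$, and otherwise the inner ball at a boundary point nearest to $x$. We shall also use the elementary bound
\begin{equation}\label{phi}
\phi_D(x,t)\le(r/t)^{\alpha/2}\phi_D(x,r),\qquad0<t\le r .
\end{equation}

Using $d>3\alpha$, we fix $\eta\in(0,1)$ such that
\begin{equation}\label{eta}
(1-\eta)(d-2\alpha)>\alpha .
\end{equation}
By \eqref{two}, for all $D$, $x$, $y$ and $\rho\ge1$,
\begin{equation}\label{sub}
\tau_D(x,y)\le\tau_\rho(y-x)+\sum_wQ_\rho(w-x)\tau_D(w,y).
\end{equation}
Summing over $y$ gives $\chi_D\le\chi_\rho+Q_\rho\chi_D$. Away from the boundary this is almost an equality.

\begin{lem}\label{super}
If $D$ is bounded, $1\le s\le\delta_D(x)$ and $\rho=s^{1-\eta}$, then
\[
\chi_D(x)\ge\big(1-C\rho^{3\alpha-d}\big)\big(\chi_\rho+Q_\rho\chi_D(x)\big).
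\]
\end{lem}

\begin{proof}
Let $H=\chi_\rho+Q_\rho\chi_D$. We apply Lemma~\ref{edge} to $\omega_\rho\subset\omega$ and sum over $y$:
\begin{equation}\label{s1}
\chi_D(x)+\Pi\chi_D(x)\ge\sum_u\tau_{\rho,D}(x,u)\big(1+\nu_\rho\chi_D(u)\big).
\end{equation}
Here $\Pi=\tau_\rho*F$ and $F=\tau\cdot(Q_\rho*\tau)$. By the BK inequality,
\[
\tau_{\rho,D}(x,u)\ge\tau_\rho(u-x)-\sum_{w\notin D}\tau_\rho(w-x)\tau_\rho(u-w).
\]
So the right side of \eqref{s1} is at least $H(x)-\sum_{w\notin D}\tau_\rho(w-x)H(w)$. By \eqref{Q} we have $H(w)\le C(1+|w-x|/\rho)^{d+\alpha}H(x)$. By \eqref{exp}, the subtracted sum is therefore at most
\[
C\rho^\alpha e^{-cs^\eta}H(x)\le C\rho^{3\alpha-d}H(x).
\]

It remains to estimate $\Pi\chi_D$. Fix $z$ and let $t=\rho+|z|$. In the sum $\sum_b\tau(b)Q_\rho(z-b)$ we have $\tau(b)\le Ct^{\alpha-d}$ if $|b|\ge t/2$, and $Q_\rho(z-b)\le Ct^{-d}$ otherwise. Thus $Q_\rho*\tau(z)\le Ct^{\alpha-d}$, and so
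\[
F(b)\le C(1+|b|)^{\alpha-d}(\rho+|b|)^{\alpha-d},\qquad|F|\le C\rho^{2\alpha-d}.
\]
We split $\sum_bF(b)Q_\rho(z-b)$ in the same way. If $|b|\ge t/2$, then $F(b)\le Ct^{2\alpha-2d}\le C\rho^{2\alpha-d}Q_\rho(z)$. Otherwise $Q_\rho(z-b)\le CQ_\rho(z)$. Hence $F*Q_\rho\le C\rho^{2\alpha-d}Q_\rho$, and by \eqref{Q},
\[
|\Pi|\le C\rho^{3\alpha-d},\qquad\Pi*Q_\rho\le C\rho^{3\alpha-d}Q_\rho .
\]
Since $\chi_D\le H$, we conclude that $\Pi\chi_D\le\Pi H\le C\rho^{3\alpha-d}H$.
\end{proof}

We turn to barriers. For $0<p<\alpha$ and $e\in\R^d$ let
\[
\gamma(p)=\int_0^\infty\frac{(1+t)^p+(1-t)_+^p-2}{t^{1+\alpha}}\,dt,\qquad a(e)=\frac12\int_{S^{d-1}}|e\cdot\theta|^\alpha\nu(\theta)\,d\theta\approx|e|^\alpha .
\]
The harmonicity of $V$ on the half-line for the symmetric $\alpha$-stable process means that $\gamma(\alpha/2)=0$; see, e.g., \cite[Section~5]{BBC}. Since $\gamma$ is convex and $\gamma(0+)<0$, the sign of $\gamma(p)$ is that of $p-\alpha/2$.

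Given a ball $B(x_0,r)$, let $\zeta$ be either of the functions
\begin{equation}\label{zeta}
\zeta(y)=\Big(\frac{r^2-|y-x_0|^2}{2r}\Big)_+,\qquad\zeta(y)=\Big(\frac{|y-x_0|^2-r^2}{2r}\Big)_+\wedge r .
\end{equation}
For $x\in\Z^d$ with $1\le\zeta(x)\le r/2$ we put
\[
s=\zeta(x),\qquad\rho=s^{1-\eta},\qquad e=\nabla\zeta(x),\qquad\D g(x)=\frac{Q_\rho g(x)-g(x)}{\chi_\rho}.
\]
Note that $|e|\le2$, and that $|e|\ge1/2$ if $s\le r/4$. Let $I=[\alpha/4,\ (3\alpha/4)\wedge((2+\alpha)/4)]$. This is a subinterval of $(0,1)$ with $\alpha/2$ in its interior.

\begin{lem}\label{power}
There is $\eps>0$ such that $\alpha/2\pm\eps\in I$ and, for all $x$ as above and $p\in I$, we have $\rho^{2\alpha-d}\le s^{-\alpha-2\eps}$ and
\[
\big|s^{\alpha-p}\,\D\zeta^p(x)-a(e)\gamma(p)\big|\le C\big(s^{-2\eps}+(s/r)^{2\eps}\big).
\]
\end{lem}

\begin{proof}
The bound on $\rho^{2\alpha-d}$ holds for small $\eps$ by \eqref{eta}. Put
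\[
m=Q_\rho/\chi_\rho,\qquad\ell(z)=(s+e\cdot z)_+^p,\qquad\Delta(z)=\tfrac12\big(\ell(z)+\ell(-z)\big)-s^p .
\]
Then $m$ is even, $|m|=h(\rho)$ and $m(z)\le C(\rho+|z|)^{-d-\alpha}$. We have
\begin{equation}\label{three}
\D\zeta^p(x)=\big(h(\rho)-1/\chi_\rho\big)s^p+\sum_zm(z)\big(\zeta(x+z)^p-\ell(z)\big)+\sum_zm(z)\Delta(z).
\end{equation}
By \eqref{mass}, the first term is $O(s^{p-\alpha-2\eps})$.

For the second term, \eqref{zeta} gives $|\zeta(x+z)-(s+e\cdot z)_+|\le C|z|(1\wedge|z|/r)$. Hence $|\zeta(x+z)^p-\ell(z)|$ is at most $Cs^{p-1}|z|^2/r$ if $|z|\le s/8$. Since $\alpha/8\le p<1$, it is at most $C|z|^p(|z|/r)^{\alpha/8}$ for all $z$. As $p+\alpha/8<\alpha$, the second term is $O(s^{p-\alpha}(s/r)^{\alpha/8})$.

We compare the third term with
\[
\int_{\R^d}\Delta(z)\nu(z)\,dz=a(e)\gamma(p)s^{p-\alpha},
\]
an identity obtained in polar coordinates. Let $[z]$ be a lattice point nearest to $z$, and let $\sigma=1-\alpha/2$. The third term equals $\int m([z])\Delta([z])\,dz$. The difference $|\Delta([z])-\Delta(z)|$ is bounded by $C$ for all $z$. For $|z|\le s/8$ it is bounded by $Cs^{p-2}(1+|z|)\le Cs^{p-2}(\rho+|z|)^{2-\sigma}$. Thus replacing $\Delta([z])$ by $\Delta(z)$ costs $O(s^{p-\alpha-\sigma}+s^{-\alpha})$.

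The function $\nu_\rho$ is Lipschitz, with $|\nabla\nu_\rho(z)|\le C(\rho+|z|)^{-d-\alpha-1}$ almost everywhere. Since $m$ is the average of the translates of $\nu_\rho$ with respect to $\tau_\rho/\chi_\rho$, \eqref{exp} gives $|m([z])-\nu_\rho(z)|\le C\rho(\rho+|z|)^{-d-\alpha-1}$. Also $0\le\nu-\nu_\rho\le\nu\ind_{\{\|z\|\le\rho\}}$. Therefore
\[
|m([z])-\nu(z)|\le C(\rho/|z|)^\sigma|z|^{-d-\alpha}.
\]
We have $|\Delta(z)|\le C(s^{p-2}|z|^2\wedge|z|^p)$ and $\sigma<2-\alpha$. So replacing $m([z])$ by $\nu(z)$ costs $O(s^{p-\alpha}(\rho/s)^\sigma)=O(s^{p-\alpha-\eta\sigma})$. The lemma follows for small $\eps$.
\end{proof}

Adding nearby powers to a barrier is a familiar device for nonlocal operators, cf.\ \cite{CKSV}. Below, the lower power absorbs the errors due to percolation and to the lattice. The higher power absorbs the curvature.

\begin{cor}\label{barrier}
For $A\ge1$ let
\[
\overline g=V(\zeta)+\big(A\zeta^{\alpha/2-\eps}-\tfrac12r^{-\eps}\zeta^{\alpha/2+\eps}\big),\qquad
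\underline g=V(\zeta)-\big(A\zeta^{\alpha/2-\eps}-\tfrac12r^{-\eps}\zeta^{\alpha/2+\eps}\big).
\]
There are $s_0\ge1$, $\vartheta\in(0,1/4]$ and $c_1>0$, independent of $A$ and $r$, such that
\[
\min\big\{-\D\overline g(x),\ \D\underline g(x)\big\}\ge c_1s^{-\alpha/2}\big(s^{-\eps}+(s/r)^\eps\big)\qquad\text{if }s_0\le s\le\vartheta r .
\]
\end{cor}

\begin{proof}
Let $s\le r/4$ and $E=s^{-2\eps}+(s/r)^{2\eps}$. By Lemma~\ref{power}, $|\D V(\zeta)(x)|\le CEs^{-\alpha/2}$ and
\[
\pm\D\zeta^{\alpha/2\pm\eps}(x)\ge(c-CE)s^{-\alpha/2\pm\eps}.
\]
For large $s_0$ and small $\vartheta$, the number $E$ is as small as we wish, both in absolute terms and relative to $s^{-\eps}+(s/r)^\eps$.
\end{proof}

\section{Upper bound}\label{sec:up}

All our upper bounds come from the following comparison principle.

\begin{prop}\label{comp}
Let $D$ have the outer ball condition at scale $R$. Let $1\le r\le R$ be finite and $x\in D\cap\Z^d$. Suppose that $f:\Z^d\to[0,M]$ vanishes off $D$ and
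\begin{equation}\label{hyp}
f(v)\le Q_\rho f(v)+M\chi_\rho r^{-\alpha}\qquad\text{for }|v-x|<4r,\quad1\le\rho\le r^{1-\eta}.
\end{equation}
Then $f(x)\le CM\phi_D(x,r)$.
\end{prop}

\begin{proof}
We may assume that $\delta_D(x)<r$ and $r\ge2s_0$, since otherwise $\phi_D(x,r)\ge c$. Let $B(x_0,r)\subset D^c$ be an outer ball at a boundary point nearest to $x$. We use the second function $\zeta$ of \eqref{zeta} for the \emph{smaller} ball $B(x_0,r')$, where $r'=r-s_0$. Then $\zeta\ge s_0$ on $D$, so no separate argument is needed in the boundary layer.

Take $\overline g$ with $A=1$. We have $\overline g\ge V(\zeta)/2$ everywhere and $\overline g\le2V(\zeta)$ on $D$. Let $m=\sup_{D\cap\Z^d}f/\overline g$, so that $f\le m\overline g$ on $\Z^d$. We claim that $m\le CM/V(r)$.

At points where $\zeta>\vartheta r'$ we have $f/\overline g\le CM/V(r)$. If $m$ exceeds this bound, then it is attained at one of the finitely many points $v$ with $s_0\le s=\zeta(v)\le\vartheta r'$. Such a point satisfies $|v-x|<4r$. By \eqref{hyp} with $\rho=s^{1-\eta}$,
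\[
m\overline g(v)\le mQ_\rho\overline g(v)+M\chi_\rho r^{-\alpha},
\]
that is, $-m\D\overline g(v)\le Mr^{-\alpha}$. By Corollary~\ref{barrier}, $-\D\overline g(v)\ge c_1s^{-\alpha/2}(s/r')^\eps\ge c_1r^{-\alpha/2}$. The claim follows. Finally, $\zeta(x)\le C(1+\delta_D(x))$.
\end{proof}

As in the proof of \cite[Theorem~2.1]{BGR}, we gain the two boundary factors one after the other.

\begin{thm}\label{upper}
Let $D$ have the outer ball condition at scale $R\ge1$, and let $\Lambda\ge1$. If $x,y\in D\cap\Z^d$ and $0<|x-y|\le\Lambda R$, then
\[
\tau_D(x,y)\le C\phi_D(x,|x-y|)\,\phi_D(y,|x-y|)\,|x-y|^{\alpha-d}.
\]
\end{thm}

\begin{proof}
For the moment let $x,y\in D\cap\Z^d$ be arbitrary, and let $20\Lambda<L\le|x-y|\wedge\Lambda R$. Suppose that for some $\Phi\ge L^{-\alpha/2}$,
\begin{equation}\label{ass}
\sup_{|w-y|\ge L/2}\tau_D(w,y)\le C\Phi L^{\alpha-d},\qquad\sum_{|w-y|<L/2}\tau_D(w,y)\le C\Phi L^\alpha .
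\end{equation}
We claim that
\begin{equation}\label{gain}
\tau_D(x,y)\le C\Phi\,\phi_D(x,L)L^{\alpha-d}.
\end{equation}
Let $r=L/(20\Lambda)$ and $f(v)=\tau_D(v,y)\ind_{\{|v-y|\ge L/2\}}$. If $|v-x|<4r$, then $|v-y|\ge4L/5$. For $1\le\rho\le r^{1-\eta}$, the bounds \eqref{sub}, \eqref{exp} and \eqref{Q} give
\[
f(v)-Q_\rho f(v)\le C\rho^\alpha e^{-cL^\eta}+C\rho^\alpha L^{-d-\alpha}\sum_{|w-y|<L/2}\tau_D(w,y)\le C\chi_\rho\Phi L^{-d}.
\]
Proposition~\ref{comp} with $M=C\Phi L^{\alpha-d}$ yields \eqref{gain}.

By \eqref{free}, the assumption \eqref{ass} holds with $\Phi=1$. By \eqref{gain} and symmetry,
\begin{equation}\label{one}
\tau_D(w,y)\le C\phi_D(y,t)\,t^{\alpha-d},\qquad0<t\le|w-y|\wedge\Lambda R .
\end{equation}
For $t\le20\Lambda$ this is immediate from \eqref{free}.

Now let $L=|x-y|\le\Lambda R$. We may again assume that $L>20\Lambda$. We use \eqref{one} with $t=|w-y|\wedge(L/2)$, together with \eqref{phi} and the bound $\sum_{0<|z|<L}|z|^{\alpha/2-d}\le CL^{\alpha/2}$. This gives \eqref{ass} with $\Phi=\phi_D(y,L)$, and \eqref{gain} completes the proof.
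\end{proof}

\section{Lower bound}\label{sec:low}

We begin with the counterpart of the estimate of the mean exit time from a ball in \cite{BGR2}.

\begin{prop}\label{ball}
If $B$ is a ball of radius $r\ge1$ and $x\in B\cap\Z^d$, then
\[
\chi_B(x)\ge cV(1+\delta_B(x))V(r),\qquad\E|K_B(x)|^2\le Cr^{2\alpha}\chi_B(x).
\]
\end{prop}

\begin{proof}
The second bound follows from \eqref{free} and the tree-graph inequality $\E|K_B(x)|^2\le\sum_a\tau_B(x,a)\chi_B(a)^2$, which is a consequence of the BK inequality.

For the first bound we may assume that $r$ is large, because $\chi_B(x)\ge1$. We use the first function $\zeta$ of \eqref{zeta}, which satisfies $\delta_B/2\le\zeta\le\delta_B$ and $\zeta\le r/2$. The constant $s_0$ of Corollary~\ref{barrier} will be enlarged below. Let $g=\underline g$ with $A=2s_0^\eps$. Then $g\le0$ where $\zeta\le s_0$, and $g_+\le2V(\zeta)$ everywhere.

Let $m>0$ be the minimum of $\chi_B/g$ over the lattice points where $g>0$, and let it be attained at $v$. Then $\chi_B\ge mg_+$ and $s=\zeta(v)>s_0$. Put $\rho=s^{1-\eta}$. If $s_0$ is large, Lemma~\ref{super} gives
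\[
mg(v)=\chi_B(v)\ge\tfrac12\chi_\rho+mQ_\rho g(v)-Cm\rho^{3\alpha-d}Q_\rho g_+(v).
\]
By Lemma~\ref{power}, $Q_\rho g_+(v)\le2Q_\rho V(\zeta)(v)\le CV(s)$. We divide by $\chi_\rho$ and use $\rho^{2\alpha-d}\le s^{-\alpha-2\eps}$ to get
\begin{equation}\label{min}
m\big(C_1s^{-\alpha/2-2\eps}-\D g(v)\big)\ge\tfrac12,
\end{equation}
where $C_1$ does not depend on $s_0$. We now fix $s_0$ so large that also $C_1s_0^{-\eps}\le c_1$. If $s\le\vartheta r$, then \eqref{min} contradicts Corollary~\ref{barrier}. Thus $s>\vartheta r$. By Lemma~\ref{power}, the factor multiplying $m$ in \eqref{min} is then at most $C/V(r)$, and so $m\ge cV(r)$.

Where $\zeta\ge s_1=(2A)^{1/\eps}$ we have $g\ge V(\zeta)/2$, and the result follows for such points. If $\zeta(x)<s_1$, we choose a lattice point $x'$ with $\zeta(x')\ge s_1$ and $|x-x'|\le C$. By the Harris inequality, $\chi_B(x)\ge(1-e^{-\nu(x-x')})\chi_B(x')\ge cV(r)$.
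\end{proof}

We join two balls by one edge, as they are joined by one jump in \cite[Theorem~3.3]{BGR}.

\begin{thm}\label{lower}
Let $D$ be $C^{1,1}$ at scale $R\ge1$, and let $\Lambda\ge1$. If $x,y\in D\cap\Z^d$ and $0<|x-y|\le\Lambda R$, then
\[
\tau_D(x,y)\ge c\,\phi_D(x,|x-y|)\,\phi_D(y,|x-y|)\,|x-y|^{\alpha-d}.
\]
\end{thm}

\begin{proof}
Let $L=|x-y|$ and $r=L/(20\Lambda)$. If $r<1$, we use a direct edge between $x$ and $y$. Otherwise let $B$ and $B'$ be the balls of radius $r$ given by \eqref{inner} for $x$ and $y$. They are disjoint. The variables $Z=|K_B(x)|$ and $Z'=|K_{B'}(y)|$ and the edges between $B$ and $B'$ are therefore independent.

Given the two clusters, the number of edges between them is Poisson, with mean at least $W=cL^{-d-\alpha}ZZ'$. By the Cauchy--Schwarz inequality,
\[
\tau_D(x,y)\ge\E\big(1-e^{-W}\big)\ge\E\frac W{1+W}\ge\frac{(\E W)^2}{\E W+\E W^2}.
\]
By Proposition~\ref{ball}, $\E W^2\le CL^{3\alpha-d}\,\E W\le C\,\E W$. Hence
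\[
\tau_D(x,y)\ge cL^{-d-\alpha}\chi_B(x)\chi_{B'}(y)\ge cL^{-d-\alpha}r^{2\alpha}\phi_D(x,r)\phi_D(y,r).\qedhere
\]
\end{proof}

\begin{cor}\label{mean}
If $D$ is $C^{1,1}$ at scale $R\in[1,\infty)$ and $\diam D\le\Lambda R$, then
\[
\chi_D(x)\approx V(1+\delta_D(x))V(R),\qquad x\in D\cap\Z^d .
\]
\end{cor}

\begin{proof}
For the upper bound we sum \eqref{one} with $t=|w-y|$. The lower bound follows from \eqref{inner} and Proposition~\ref{ball}.
\end{proof}

\section{Volume and radius of clusters}\label{sec:clusters}

By \eqref{free} and \eqref{range}, $\tau*\tau*\tau(x)\le C(1+|x|)^{3\alpha-d}$. Thus the triangle diagram at $\beta_c$ is finite and vanishes at infinity. Under this condition it is known \cite{BA,H22} that
\begin{equation}\label{mag}
\E\big[1-e^{-t|K(0)|}\big]\le C\sqrt t,\qquad t>0 .
\end{equation}
In this section $D$ is $C^{1,1}$ at scale $R\ge1$ and $x\in D\cap\Z^d$.

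\begin{thm}\label{volume}
There is $c>0$ such that \eqref{vol} holds for all integers $1\le n\le cR^{2\alpha}$.
\end{thm}

\begin{proof}
Let $r=n^{1/(2\alpha)}\le R$. Mark the vertices independently with probability $1-e^{-1/n}$. Let $f(v)=\E[1-e^{-|K_D(v)|/n}]$ be the probability that $K_D(v)$ contains a marked vertex. By \eqref{mag}, $f\le Cn^{-1/2}$. We cut a path to a marked vertex at its first edge outside $\omega_\rho$, if it has one. As in Lemma~\ref{edge}, this gives
\[
f\le\chi_\rho/n+Q_\rho f=n^{-1/2}\chi_\rho r^{-\alpha}+Q_\rho f .
\]
By Proposition~\ref{comp}, $f(x)\le Cn^{-1/2}\phi_D(x,r)$. This proves the upper bound for all $n\le R^{2\alpha}$.

For the lower bound let $r=Nn^{1/(2\alpha)}\le R$, where $N\ge1$ is a constant to be chosen. Take $B$ as in \eqref{inner}, and let $Z=|K_B(x)|$. By Proposition~\ref{ball}, $\E Z\ge c\phi_D(x,r)r^\alpha$. By the upper bound and \eqref{phi},
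\[
\E[Z;Z<n]\le\sum_{k=1}^n\p(Z\ge k)\le C\phi_D(x,r)r^{\alpha/2}\sum_{k=1}^nk^{-3/4}\le CN^{-\alpha/2}\phi_D(x,r)r^\alpha .
\]
We fix $N$ so that this is at most $\E Z/2$. The Cauchy--Schwarz inequality and Proposition~\ref{ball} now give
\begin{equation}\label{local}
\p(|K_B(x)|\ge n)\ge\frac{(\E Z)^2}{4\,\E Z^2}\ge c\,r^{-\alpha}\phi_D(x,r)\ge c\,n^{-1/2}\phi_D\big(x,n^{1/(2\alpha)}\big).\qedhere
\end{equation}
\end{proof}

For the radius we need a bound in the whole space. For spread-out kernels it is due to Hulshof \cite{Hul}. We include a proof that does not need this assumption.

\begin{lem}\label{bulkarm}
The probability $\pi(L)=\p(K(0)\not\subset B(0,L))$ is at most $CL^{-\alpha/2}$ for $L\ge1$.
\end{lem}

\begin{proof}
Let $\lambda>0$ be small and let $L$ be large, depending on $\lambda$. Put $\rho=\lambda L$ and $\rho'=L^{1-\eta}$. We take $\lambda$ so small that the edges of $\omega_\rho$ have Euclidean length at most $L/8$. By \eqref{mag},
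\[
\p(K_\rho(0)\ne K(0))\le\E\big[1-e^{-h(\rho)|K_\rho(0)|}\big]\le C\rho^{-\alpha/2}.
\]
Define
\[
f(v)=\p(K_\rho(v)\not\subset B(0,L))\ind_{\{|v|\le3L/4\}},\qquad q=\tau_{\rho'}*(\nu_{\rho'}-\nu_\rho).
\]
Then $f\le\pi(L/4)$. By \eqref{exp}, $\p(K_{\rho'}(v)\not\subset B(v,L/8))\le L^{-4}$. Cutting a path at its first edge outside $\omega_{\rho'}$, we get
\[
f(v)\le L^{-4}+qf(v),\qquad|v|\le L/2 .
\]

By \eqref{eta} we have $(\rho')^{2\alpha-d}=o(L^{-\alpha})$. Hence \eqref{mass} and \eqref{exp} give
\[
|q|\le1-\tfrac12\chi_{\rho'}h(\rho),\qquad\sum_zq(z)|z|^2\le C\chi_{\rho'}\rho^{2-\alpha}.
\]
Let $G(v)=|v|^2+A\rho^2$, where $A$ is a large constant independent of $\lambda$. Since $q$ is even, we have $G-qG\ge\chi_{\rho'}\rho^{2-\alpha}\ge1$.

Let $m=\max f/G$ be attained at $v$. If $|v|>L/2$, then $m\le4\pi(L/4)L^{-2}$. Otherwise $mG(v)\le L^{-4}+m\,qG(v)$, and so $m\le L^{-4}$. Since $f(0)\le mA\rho^2$, we obtain
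\[
\pi(L)\le C(\lambda L)^{-\alpha/2}+A\lambda^2\big(4\pi(L/4)+L^{-2}\big).
\]
We choose $\lambda$ with $4^{1+\alpha/2}A\lambda^2\le1/2$. Induction then shows that $L^{\alpha/2}\pi(L)$ is bounded.
\end{proof}

\begin{thm}\label{radius}
There is $c>0$ such that \eqref{arm} holds for $1\le L\le cR$.
\end{thm}

\begin{proof}
By monotonicity in $L$ it suffices to consider large $L$. Let $r=\sqrt L$ and
\[
f(v)=\p(K_D(v)\not\subset B(x,L))\ind_{\{|v-x|\le L/2\}}.
\]
By Lemma~\ref{bulkarm}, $f\le CL^{-\alpha/2}$. Let $|v-x|<4r\le L/4$ and $1\le\rho\le r$. Cutting a path at its first edge outside $\omega_\rho$, and using \eqref{exp} and \eqref{Q}, we get
\[
f(v)-Q_\rho f(v)\le\sum_{|z|\ge L/4}\big(\tau_\rho(z)+Q_\rho(z)\big)\le C\chi_\rho L^{-\alpha}=CL^{-\alpha/2}\chi_\rho r^{-\alpha}.
\]
The upper bound follows from Proposition~\ref{comp}.

For the lower bound we use \eqref{local} with $n=\lceil L^\alpha\rceil$. The ball $B$ in \eqref{local} has radius at most $C\sqrt L$, so $B\subset B(x,L)$. By \eqref{inner} with radius $2L$, the set $D\cap B(x,4L)\setminus B(x,L)$ contains at least $cL^d$ lattice points. Given $K_B(x)$, on the event $\{|K_B(x)|\ge n\}$ the number of edges from $K_B(x)$ to these points is Poisson, with mean at least $cnL^{-\alpha}\ge c$. Hence
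\[
\p(K_D(x)\not\subset B(x,L))\ge c\,\p(|K_B(x)|\ge n)\ge cL^{-\alpha/2}\phi_D\big(x,\sqrt L\big).\qedhere
\]
\end{proof}

\section{Examples}\label{sec:ex}

\begin{exmp}
Let $\mathbb H=\{x\in\R^d:x_d>-1\}$. For distinct lattice points $x,y\in\mathbb H$,
\[
\tau_{\mathbb H}(x,y)\approx\Big(1\wedge\frac{1+x_d}{|x-y|}\Big)^{\alpha/2}\Big(1\wedge\frac{1+y_d}{|x-y|}\Big)^{\alpha/2}|x-y|^{\alpha-d}.
\]
In particular $\tau_{\mathbb H}(0,y)\approx|y|^{-d}$ if $y_d=0$, and $\tau_{\mathbb H}(0,y)\approx|y|^{\alpha/2-d}$ if $y_d\ge|y|/2$. For all $n,L\ge1$,
\[
\p(|K_{\mathbb H}(0)|\ge n)\approx n^{-3/4},\qquad\p(K_{\mathbb H}(0)\not\subset B(0,L))\approx L^{-3\alpha/4}.
\]
The estimates \eqref{main}--\eqref{arm} hold with the same constants in every half-space, including those with irrational normals.
\end{exmp}

\begin{exmp}
Let $d=1$ and $\alpha<1/3$. In the critical model on $\{0,1,2,\dots\}$, the points $0$ and $n\ge1$ are connected with probability comparable to $n^{\alpha/2-1}$. On $\Z$ the corresponding order is $n^{\alpha-1}$.
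\end{exmp}

\begin{exmp}
Let $U\subset\R^d$ be a bounded $C^{1,1}$ open set, not necessarily connected, and let $D=NU$ with $N$ large. Then \eqref{main} holds for all distinct lattice points of $D$, with constants independent of $N$. For $d\ge2$ its right side has the form of the sharp estimate of the Green function $G_D$ of the isotropic $\alpha$-stable process \cite{ChS,Ku}. Thus $\tau_D(x,y)\approx G_D(x,y)$ if $\delta_D(x),\delta_D(y)\ge1$. By Corollary~\ref{mean}, the mean cluster size is of order $N^\alpha$ at distance of order $N$ from the boundary, and of order $N^{\alpha/2}$ at the boundary.
\end{exmp}

\end{document}
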